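\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\rm{(\arabic*)}}
\usepackage[colorlinks, citecolor = blue, linkcolor = blue]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rmap}{\dashrightarrow}
\def\Bir{\mathrm{Bir}}
\def\PGL{\mathrm{PGL}}
\def\GL{\mathrm{GL}}
\def\Aff{\mathrm{Aff}}
\def\Lie{\mathrm{Lie}}
\def\ad{\operatorname{ad}}
\def\aff{\mathrm{aff}}
\def\PP{\mathbb{P}}
\def\bA{\mathbb{A}}
\def\FF{\mathbb{F}}
\def\Ga{\mathbb{G}_a}
\def\Gm{\mathbb{G}_m}
\def\kk{\mathbf{k}}
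\def\fu{\mathfrak{u}}
\def\fa{\mathfrak{a}}
\def\fh{\mathfrak{h}}
\def\fw{\mathfrak{w}}
\def\fz{\mathfrak{z}}

\begin{document}

\title[Groups of birational transformations lying in no maximal one]{Isomorphism types of algebraic groups of birational transformations lying in no maximal one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a curve of positive genus. In positive characteristic, every connected linear algebraic group other than a torus embeds in some $\Bir(C\times\PP^n)$ as a subgroup lying in no maximal connected algebraic subgroup. In characteristic zero, so does every connected solvable linear group whose unipotent radical has dimension at least six. Both statements are sharp. In all characteristics, we also find the least dimension of such a subgroup, and we list the connected linear groups all of whose rational actions lie in a maximal one.
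\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\kk$ of characteristic $p\geq 0$. A connected algebraic subgroup of $\Bir(X)$ is called \emph{unbounded} if no maximal connected algebraic subgroup contains it. By the classifications of Enriques and Umemura, the complex Cremona groups of ranks two and three have no such subgroup (see \cite{BFT}). The first examples were found by Fong in $\Bir(C\times\PP^1)$, where $C$ is a curve of positive genus \cite{Fong}. Fong and Zikas then showed that $\Bir(C\times\PP^n)$ has an unbounded subgroup for every $n\geq1$ if $p=0$ \cite[Theorem A]{FZ}. Examples in $\Bir(\PP^n)$ are due to Fanelli, Floris and Zimmermann for $n\geq5$ \cite{FFZ}, and to Koll\'ar for $n=4$, by a method valid in any characteristic \cite{Kollar}. More recently, Fong and Zimmermann classified the maximal connected algebraic subgroups of $\Bir(C\times\PP^2)$ for $p=0$ \cite{FZim}.

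The examples of \cite{Fong,FZ,FFZ,Kollar} come from automorphism groups of unstable $\PP^1$-bundles. Here we ask \emph{which} algebraic groups can be unbounded. We begin with the smallest ones.

\begin{theoremA}\label{A}
Let $X=C\times\PP^n$, with $C$ a curve of positive genus and $n\geq1$. More generally, let $X$ be a ruled variety with a dominant rational map to a non-uniruled variety of positive dimension. Set $G=\Ga^2$ if $p=0$, and $G=\Ga$ if $p>0$. Then $\Bir(X)$ has an algebraic subgroup isomorphic to $G$ which lies neither in a maximal connected algebraic subgroup, nor in a maximal algebraic subgroup.

No variety has an unbounded group of birational transformations of dimension less than $\dim G$.
\end{theoremA}

In particular, the varieties $C\times\PP^n$ give a positive answer to the question on non-connected groups asked in the introduction of \cite{FZ}; the case of surfaces is in \cite{Fong2}. Our main result shows that the group can be prescribed almost freely.

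\begin{theoremA}\label{B}
Let $C$ be a curve of positive genus, and let $G$ be a connected linear algebraic group with unipotent radical $R_u(G)$. Then $G$ is isomorphic to an unbounded subgroup of $\Bir(C\times\PP^n)$ in each of the following cases:
\begin{enumerate}
\item $p>0$, $G$ is not a torus, and $n=\dim G$;
\item $p=0$, $G$ is nilpotent, $\dim R_u(G)\geq2$, and $n\geq\dim G-1$;
\item $p=0$, $G$ is solvable, $\dim R_u(G)\geq6$, and $n\geq\dim G-1$.
\end{enumerate}
The exclusion of tori and the bounds $2$ and $6$ are sharp: an unbounded subgroup of any $\Bir(X)$ is never isomorphic to a torus nor, if $p=0$, to $\Ga\times\Gm^s$ or to a Borel subgroup of $\PGL_3\times\PGL_2\times\PGL_2$.
\end{theoremA}

If non-faithful actions are allowed, we get a complete answer in all characteristics. We say that a rational action is \emph{unbounded} if its image in $\Bir(X)$ is, and that a sequence of characters of a torus is \emph{primitive} if it is part of a basis of the character group. For $p>0$, we call $G$ \emph{exceptional} if it is a torus. For $p=0$, we call $G$ \emph{exceptional} if $G=T\ltimes U$, with $T$ a torus and $U$ unipotent, and if the weights $\chi_1,\dots,\chi_r$ of $T$ on $U/[U,U]$, counted with multiplicities, satisfy the following conditions:
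\begin{enumerate}[label=(E\arabic*)]
\item $r\leq3$, $\dim[U,U]\leq1$, and $(\chi_2-\chi_1,\dots,\chi_r-\chi_1)$ is primitive;
\item if $r=3$ and $[U,U]\neq1$, then $(\chi_2-\chi_1,\chi_1+\chi_2-\chi_3)$ is primitive, the numbering being such that $[U,U]$ has weight $\chi_1+\chi_2$.
\end{enumerate}
So $U$ is $\Ga^r$ with $r\leq 3$, the Heisenberg group, or the product of the latter with $\Ga$. For example, the Borel subgroups of $\PGL_3$ are exceptional and those of $\mathrm{SL}_3$ are not.

\begin{theoremA}\label{C}
Let $G$ be a connected linear algebraic group and $C$ be a curve of genus at least $2$. The following are equivalent:
\begin{enumerate}
\item $G$ has no unbounded rational action on any variety;
\item $G$ has no unbounded rational action on $C\times\PP^n$, for any $n$;
\item every rational action of $G$ is birational to a product action on some $Y\times\bA^d$, trivial on $Y$ and by affine transformations on $\bA^d$;
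\item $G$ is exceptional.
\end{enumerate}
If $p>0$ or $G$ is solvable, the same holds for $C$ of genus $1$.
\end{theoremA}

Like Koll\'ar in \cite{Kollar}, we work with unipotent radicals instead of the Sarkisov program. A non-trivial unipotent radical can be enlarged by means of any non-constant invariant function, so a maximal group acting trivially on $C$ has a reductive linear part. We then let $G$ act with stabilizers which vary along $C$ in a way that no such maximal group allows.

Section \ref{s2} contains this reduction and the proof of Theorem \ref{A}. In Section \ref{s3} we treat the case $p>0$, using finite subgroups of $\Ga$ as stabilizers; the key step is Lemma \ref{normalizer}. Other moduli specific to positive characteristic appear in the work of Blanc and Terpereau on $\PP^1$-bundles \cite{BT}. In Section \ref{s4} we treat the case $p=0$, using families of nilpotent Lie algebras, and we deduce Theorems \ref{B} and \ref{C}.

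For $p=0$ we do not obtain the full list of groups with a \emph{faithful} unbounded action: Theorem \ref{B} leaves aside the non-solvable groups, and the non-nilpotent solvable groups with $\dim R_u(G)\leq5$.

\section{Preliminaries and the smallest groups}\label{s2}

Varieties are irreducible, algebraic groups are smooth, and $C$ is a smooth projective curve of genus $g\geq1$. An algebraic subgroup of $\Bir(X)$ is an algebraic group acting rationally on $X$ with trivial scheme-theoretic kernel. We use the following classical facts.

\begin{enumerate}[label=(F\arabic*)]
\item A rational action of an algebraic group is regular on some birational model \cite{Weil,Kraft}. An equivariant birational map between two regular actions restricts to an isomorphism of invariant dense open subsets.
\item An algebraic group $M$ has a largest connected linear subgroup $M_\aff$, and $M^\circ$ is generated by $M_\aff$ and the connected centre of $M^\circ$. The stabilizers of a faithful action are affine \cite[Theorem 5.1.1, Proposition 3.1.6]{Brion}. Hence $\dim M/M_\aff\leq\dim X$ if $M\subset\Bir(X)$.
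\item If a connected solvable linear group $G$ acts on $X$ and $K=\kk(X)^G$, then the generic fibre of the rational quotient is birational to $G_K/H$ for a $K$-subgroup scheme $H$, and is $K$-rational \cite{Ros}, see also \cite{Popov}. Thus a variety with a non-trivial $\Ga$-action is ruled, and a faithful action of a torus $T$ is birational to the action by translations on some $Y\times T$.
\item There are finitely many connected reductive groups of a given rank. So by (F3), every connected reductive subgroup of $\Bir(X)$ embeds in $\GL_N$, for some $N$ depending only on $\dim X$.
\end{enumerate}

The first lemma is a variant of the enlargements used in \cite{Fong} and \cite[Corollary 4]{Kollar}.

\begin{lemma}\label{enlarge}
Let $M\subset\Bir(X)$ be a maximal algebraic subgroup or a maximal connected algebraic subgroup. If $\kk(X)^{M^\circ}\neq\kk$, then $M_\aff$ is reductive.
\end{lemma}

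\begin{proof}
As $M/M^\circ$ is finite, there is a non-constant $M$-invariant function $f$. We may assume that the action and $f$ are regular. Suppose that $R_u(M_\aff)\neq1$. Let $V$ be its connected centre if $p=0$, and the last non-trivial image of this connected centre under multiplication by powers of $p$ if $p>0$. Then $V$ is normal in $M$, and $V\simeq\Ga^r$ with $r\geq 1$. The elements of $M$ act on $V$ by polynomials of degree at most some $\delta$.

Let $V_d$ be the algebraic group of polynomial maps $\bA^1\to V$ of degree at most $d$. The $M$-translates of $V_d$ are connected subgroups of $V_{d\delta}$, so they generate a connected algebraic group $W_d$ on which $M$ acts. The group $W_d\rtimes M$ acts on $X$ by
\[
(w,m)\cdot x=w(f(x))\cdot(m\cdot x).
\]
A coordinate axis $\Ga\subset V$ acts non-trivially on $X$, so only finitely many of its $\kk(X)$-points fix the generic point. Hence the $(d+1)$-dimensional subgroup of $V_d$ formed by the maps to this axis acts with finite kernel. For large $d$, the image of $W_d\rtimes M$ in $\Bir(X)$ therefore strictly contains $M$. It is connected if $M$ is, a contradiction.
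\end{proof}

\begin{lemma}\label{generic}
Let $L$ be a connected reductive group acting faithfully on $X$, let $X\to Y$ be a dominant invariant morphism, and let $K=\kk(Y)$. Then $L(\overline K)$ acts faithfully on the $\overline K$-points of the generic fibre.
\end{lemma}

\begin{proof}
The kernel $N$ is a closed normal subgroup of $L(\overline K)$, and such a subgroup is defined over $\kk$. Indeed, $N^\circ$ is a product of simple factors and of a central subtorus, and $N/N^\circ$ is a finite central subgroup of the reductive group $L/N^\circ$. The $\kk$-points of $N$ act trivially on $X$, so $N=1$.
\end{proof}

\begin{proposition}\label{central}
Let $G$ be a connected linear group acting faithfully on $X$, and let $f\in\kk(X)\setminus\kk$ be invariant under all connected linear subgroups of $\Bir(X)$. Assume that, for $x$ in a dense open subset, the stabilizer $G_x$ determines $f(x)$ up to finitely many choices.
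\begin{enumerate}
\item Every connected algebraic subgroup of $\Bir(X)$ containing $G$ fixes $f$.
\item If there is a non-constant morphism $\gamma\colon\bA^1\to G$ with $\gamma(f(x))\in G_x$ for general $x$, then $G$ lies in no maximal connected algebraic subgroup and in no maximal algebraic subgroup.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M\supset G$ be an algebraic subgroup. The connected centre of $M^\circ$ preserves the $G$-stabilizers, so $f$ is constant on its general orbits. Since $M_\aff$ fixes $f$ too, (1) follows from (F2). In (2), $\gamma$ is a non-trivial $\kk(\bA^1)$-point of $M_\aff$ acting trivially on the generic fibre of $f$. By Lemma \ref{generic}, $M_\aff$ is not reductive, and Lemma \ref{enlarge} concludes.
\end{proof}

All our sharpness statements rest on the next lemma.

\begin{lemma}\label{affine}
Let $E\subset\Bir(Y)$ be either the trivial group or, if $p=0$, an elliptic curve. For $d\geq0$, the group $E\times\Aff_d$ lies in a maximal connected algebraic subgroup of $\Bir(Y\times\bA^d)$.
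\end{lemma}

\begin{proof}
Suppose that $Y$ has a non-trivial rational $\Ga$-action commuting with $E$. Then $Y$ is $E$-equivariantly birational to some $Y'\times\bA^1$, with $E$ acting on $Y'$ only. For $E=1$ this is (F3). Otherwise $p=0$, and $\Ga$ acts non-trivially on $\kk(Y)^E$, since $E$-orbits contain no rational curve. By (F3), there is $t\in\kk(Y)^E$ on which $\Ga$ acts by $t\mapsto t+a$, and then $\kk(Y)=\kk(Y)^{\Ga}(t)$. Replacing $(Y,d)$ by $(Y',d+1)$ repeatedly, we may assume that there is no such action.

Let $M$ be a connected algebraic subgroup of $\Bir(Y\times\PP^d)$ containing $E\times\PGL_{d+1}$. Being complete, $E$ is central in $M$. Let $R=R_u(M_\aff)$, and let $V$ be the group of translations of $\bA^d$. As $VR$ is unipotent, there is a chain $V=V_0\triangleleft V_1\triangleleft\dots\triangleleft V_s=VR$ with quotients $\Ga$. If the field of $V_i$-invariants is $\kk(Y)$, then $V_{i+1}/V_i$ acts on $Y$ and commutes with $E$, so it acts trivially. By induction, $R$ fixes $K=\kk(Y)$.

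Thus $R\cdot\PGL_{d+1}$ acts on the generic fibre of a regular model over $Y$. This fibre contains $\PP^d_K$ as an open subset by (F1), so it equals $\PP^d_K$. The fixed locus of $R$ in it is non-empty and $\PGL_{d+1}$-stable, whence $R=1$. By (F2) and (F4), $\dim M$ is bounded, and any $M$ of largest dimension is maximal.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{A}]
We may assume that $X=Z\times\bA^1$. Let $f$ be the pull-back of a non-constant function on the non-uniruled variety. Orbits of connected linear groups are unirational, so $f$ is invariant under all connected linear subgroups of $\Bir(X)$. In particular $f\in\kk(Z)$. Let $(a,b)\in\Ga^2$, respectively $a\in\Ga$, act by
\[
(z,t)\mapsto(z,\,t+a+bf(z))\quad\text{if }p=0,\qquad\qquad
(z,t)\mapsto(z,\,t+a^p-f(z)^{p-1}a)\quad\text{if }p>0.
\]
These actions are faithful because $f$ is not constant. The stabilizer of a general point is $\kk\cdot(-f(z),1)$, respectively $\FF_p\cdot f(z)$, so Proposition \ref{central} applies.

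A connected group of smaller dimension is trivial or, if $p=0$, is $\Ga$, $\Gm$ or an elliptic curve. By (F3) and Lemma \ref{affine}, it is not unbounded.
\end{proof}

We record one more lemma, which is needed in both remaining sections.

\begin{lemma}\label{transitive}
Let $G\subset M$ be connected algebraic subgroups of $\Bir(X)$, with $G$ linear, and let $K=\kk(C)$. Let $X\rmap C$ be an $M$-invariant map with generic fibre $G_K/A$, where $A$ is a smooth $K$-subgroup. Then $M$ is linear, and the generic fibre is $M$-equivariantly birational to $M_K/H$, where $H$ is smooth, $H\cap G_K=A$ and $H=AH^\circ$.
\end{lemma}

\begin{proof}
By (F1), $G_K/A$ is open in the generic fibre of a regular model for $M$. Let $H\subset M_K$ be the stabilizer of its base point. The orbit map of $G_K$ is smooth, hence so is that of $M_K$, and $H$ is smooth. Over $\overline K$, the double cosets $GhH^\circ$ with $h\in H$ are right translates of one another, and they cover the open subset $GH$. They are finite in number, so they are all open, and they coincide as $M$ is irreducible. This gives $H=AH^\circ$. Finally $H^\circ$ is linear by (F2), so $M_\aff$ is dense in $M$.
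\end{proof}

\section{The case of positive characteristic}\label{s3}

In this section $p>0$. We first show that a suitable finite subgroup of $\Ga$ normalizes the same connected groups as $\Ga$ itself. Its size must be independent both of the normalized group and of the degree of the embedding of $\Ga$.

\begin{lemma}\label{normalizer}
Let $\Omega$ be an algebraically closed field of characteristic $p$, let $f\in\Omega$ be transcendental over $\FF_p$, let $N\geq1$ and $D=N^{4N}+1$. Let $\rho\colon\Ga\to\GL_N$ be a homomorphism over $\Omega$ whose matrix entries are of the form $ct^e$. If a connected algebraic subgroup $H\subset\GL_N$ is normalized by $\rho(f),\rho(f^2),\dots,\rho(f^D)$, then it is normalized by $\rho(\Ga)$.
\end{lemma}

\begin{proof}
There are a set $E\ni0$ of at most $N^4$ exponents, and linear endomorphisms $\pi_e$ of the space of matrices, such that
\[
\rho(t)\,x\,\rho(t)^{-1}=\sum_{e\in E}t^e\pi_e(x),\qquad\pi_0=\mathrm{id}.
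\]
The Vandermonde matrix $(f^{ie})_{1\leq i\leq|E|,\,e\in E}$ is invertible. So the linear span $\mathcal A$ of $H$ is stable under each $\pi_e$, and is normalized by $\rho(\Ga)$.

\emph{Assume first that $H$ is solvable.} The algebra $\mathcal A$ is then triangularizable, so its radical $J$ satisfies $J^N=0$ and $\mathcal A/J\simeq\Omega^s$. The connected group $\Ga$ acts trivially on the algebra $\Omega^s$, whence $\pi_e(\mathcal A)\subset J$ for $e>0$. Let $E_i$ be the set of sums of $i$ elements of $E$. Then
\[
\mathcal B=\mathcal A+\sum_{i=1}^{N-1}\sum_{e\in E_i}J^it^e
\]
is a subalgebra of $\mathcal A[t]$ of dimension less than $D$, and $\Gm$ acts on it by rescaling $t$. For $\lambda\in\Omega^*$, consider the homomorphism of algebraic groups
\[
\varphi_\lambda\colon H\to\mathcal B^\times,\qquad h\mapsto\rho(\lambda t)\,h\,\rho(\lambda t)^{-1}.
\]
The subgroups $\Phi_j$ generated by $\varphi_f(H),\dots,\varphi_{f^j}(H)$ are closed and connected, so $\Phi_j=\Phi_{j+1}$ for some $j\leq D$. Then $\Phi_j$ is stable under rescaling by $f$. As the powers of $f$ are dense in $\Gm$, it is stable under $\Gm$, and it contains $\varphi_\lambda(H)$ for all $\lambda$. Now evaluation at $t=1$ maps $\Phi_j$ into $H$, by hypothesis. Hence $\rho(\lambda)H\rho(\lambda)^{-1}\subset H$ for all $\lambda$.

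\emph{We pass to the general case.} The finite $p$-group generated by $\rho(f),\dots,\rho(f^D)$ has a fixed point on the flag variety of $H$, by a standard counting argument (compare \cite{Serre}). Namely, spread out the action over a finitely generated $\FF_p$-subalgebra of $\Omega$. By the Bruhat decomposition, the number of rational points of each closed fibre is $1$ modulo $p$. So the fixed scheme meets all closed fibres, and by properness it meets the generic one. Thus the $\rho(f^i)$ normalize a Borel subgroup $B$ of $H$. By the solvable case, $\rho(\Ga)$ normalizes $B$ and $R=R_u(H)$.

We now work in the linear group $N_{\GL_N}(R)_{\mathrm{red}}/R$, and still write $H$ and $B$ for their images, so that $H$ is reductive. Let $T\subset B$ be a maximal torus, and let $u$ be in the image of $\Ga$. By rigidity of tori, $u$ acts trivially on $B/R_u(B)$. After multiplication by an element of $B$, it normalizes $T$, and so centralizes $T$. For each simple root $\alpha$, it then normalizes the centralizer $TU_\alpha$ of the subtorus $(\ker\alpha)^\circ_{\mathrm{red}}$ in $B$, and acts on the root group $U_\alpha$ by a scalar. The simple roots are linearly independent, so after multiplication by an element of $T$ we may assume that $u$ centralizes every $TU_\alpha$.

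The morphism $l\mapsto lul^{-1}$ on $L_\alpha=\langle T,U_\alpha,U_{-\alpha}\rangle$ now factors through $L_\alpha/TU_\alpha\simeq\PP^1$ and has an affine target, so it is constant. Therefore $u$ centralizes $H$, which is generated by $T$ and the $L_\alpha$. We have only modified $u$ by elements of $H$, so the original $u$ normalizes $H$.
\end{proof}

\begin{theorem}\label{charp}
Let $G$ be a connected linear algebraic group which is not a torus, and let $n=\dim G$. Then $G$ is isomorphic to an unbounded subgroup of $\Bir(C\times\PP^n)$.
\end{theorem}

\begin{proof}
Let $T\subset B$ be a maximal torus and a Borel subgroup of $G$. As $B\neq T$, it has a normal subgroup $U\simeq\Ga$. The group $R_u(B)$ centralizes $U$, and $T$ acts on $U$ through a character $\alpha$. If $\alpha$ is trivial, then $U$ is central in $B$, hence in $G$.

Let $N$ be given by (F4) in dimension $n+1$, and let $D=N^{4N}+1$. Choose $f\in K=\kk(C)$ non-constant, and set
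\[
A=\FF_pf+\FF_pf^2+\dots+\FF_pf^D\subset U(K).
\]
Let $X\rmap C$ be a $G$-variety with generic fibre $G_K/A$. Its general fibres are $G/A_c$, where $A_c$ is the specialization of $A$ at $c\in C$. The action is faithful, since $A$ is \'etale and $A\cap U(\kk)=0$. The variety $G/U$ is rational, the torsor $G\to G/U$ is generically trivial, and $U_K/A\simeq\bA^1_K$. So $X$ is birational to $C\times\PP^n$.

We claim that if $A_c$ and $A_{c'}$ are conjugate in $G$, then $A_{c'}=\lambda A_c$ for some $\lambda\in\kk^*$. This is clear if $U$ is central. Otherwise, by the Bruhat decomposition, some $w\in N_G(T)$ conjugates a multiple of $A_c$ to a multiple of $A_{c'}$. Then $U\cap wUw^{-1}$ has a non-zero point and is $T$-stable, so it equals $U$. Thus $w$ acts on $U$ by a scalar, which proves the claim. It follows that $f(c')$ is a ratio of two elements of $A_c$, so the hypothesis of Proposition \ref{central} holds. If $U$ is central, part (2) of that proposition finishes the proof.

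Assume now that $\alpha$ is non-trivial, and that $G$ lies in a maximal connected algebraic subgroup $M$. By Proposition \ref{central}(1), $M$ fixes $f$, so it acts trivially on $C$. By Lemmas \ref{transitive} and \ref{enlarge}, $M$ is reductive, and the generic fibre is birational to $M_K/H$ with $H=AH^\circ$. Embed $M$ in $\GL_N$ so that $T$ is diagonal, and let $\rho$ be the restriction of this embedding to $U$. The relation $\tau\rho(t)\tau^{-1}=\rho(\alpha(\tau)t)$ for $\tau\in T$ shows that the entries of $\rho$ are monomials. By Lemma \ref{normalizer} over $\overline K$, the group $U_K$ normalizes $H^\circ$. It commutes with $A$, so it normalizes $H$.

Right translations on $M_K/H$ thus define a rational action of $U$ on $X$ which commutes with $M$. It is non-trivial, because $H\cap U_K=A$. The image of $M\times U$ in $\Bir(X)$ is then a connected algebraic group which contains $M$ and is not reductive. This contradicts the maximality of $M$.
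\end{proof}

\section{The case of characteristic zero}\label{s4}

We now assume that $p=0$, except in the final proofs of Theorems \ref{B} and \ref{C}. We first dispose of the non-solvable groups.

\begin{proposition}\label{nonsolvable}
If $g\geq2$, every non-solvable connected linear group $G$ has an unbounded action on some $C\times\PP^n$.
\end{proposition}

\begin{proof}
Passing to a quotient, we may assume that $G$ is simple and adjoint. Let $T\subset B$ be a maximal torus and a Borel subgroup, let $F=G/B$, and let $\mathcal L=\omega_F^{-m}$ with $m\gg0$. The complement $O$ of the zero section in the total space of $\mathcal L$ is rational and $G$-homogeneous, and $\Gamma=\Gm$ acts on its fibres. Let $X=C\times O$, and suppose that $G$ lies in a maximal connected algebraic subgroup $M\subset\Bir(X)$. As $g\geq2$, $M$ acts trivially on $C$, so it is reductive by Lemmas \ref{transitive} and \ref{enlarge}. By (F4), the $G$-module $\Lie(M)$ has bounded dimension, so its weights lie in a finite set independent of $m$.

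Let $K=\kk(C)$. The elements of $\Lie(M)$ are rational vector fields on $O_K$. They are regular, since the union of their polar loci is closed and $G$-stable. Suppose that the projection of $\Lie(M)$ to the vector fields of $\Gamma$-weight $j$ is non-zero. By homogeneity, it contains a $T$-eigenvector, of weight $\mu$ say, which does not vanish at a chosen point $o\in O$ over the base point of $F$. Let $\lambda$ be the character of $T$ on the fibre through $o$. The elements $(\tau,\lambda(\tau)^{-1})\in T\times\Gamma$ fix $o$, and their weights on the tangent space are roots or zero. So $\mu-j\lambda$ is a root or zero. Since $\lambda$ is $m$ times a fixed non-zero character, this forces $j=0$.

Hence $M$ commutes with $\Gamma$, and contains it by maximality. The space of $\Gamma$-invariant vector fields on $O$ has dimension at most $h^0(F,T_F)+1$, which equals $\dim G+1$ by \cite{Demazure}. By Lemma \ref{generic}, $\Lie(M)\otimes K$ injects into the vector fields on $O_K$, so $M=G\times\Gamma$. But this group is strictly contained in $H^0(F,\mathcal L)\rtimes(G\times\Gamma)$, where the sections act by translations, a contradiction.
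\end{proof}

Until the end of Lemma \ref{linearize}, $G=T\ltimes U$ is connected and solvable. We write $\fu=\Lie(U)$, and $\fz$ for the centre of $\fu$. The weights $\chi_1,\dots,\chi_r$ of $\fu/[\fu,\fu]$ are called the \emph{generating weights}. All ideals of $\fu$ are understood to be $T$-stable. We often use that a subgroup of $G$ is conjugate under $U$ to one of the form $S\ltimes\exp(W)$, with $S\subset T$ and $W\subset\fu$. In particular, it is connected if and only if its image $S$ in $T$ is.

\begin{definition}
A \emph{family} is a $G$-stable unirational closed subvariety of a Grassmannian of $\fu$ whose members are Lie subalgebras. It is \emph{faithful} if the intersection of its members is zero, and \emph{good} if it has a dense orbit with connected stabilizers. We say that $G$ \emph{satisfies} (R) if all its faithful families are good.
\end{definition}

Any unirational set of subalgebras, and in particular any single subalgebra, \emph{generates} a family: the closure of the union of its $G$-translates.

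We need the following form of the local structure theorem (\cite[\S2]{Knop}, \cite[Theorem 4.7]{Timashev}): \emph{if a connected reductive group with Borel subgroup $B$ acts on $X$, then $X$ is $B$-equivariantly birational to a product $O\times Y$, where $B$ acts transitively on $O$ and trivially on $Y$.}

\begin{proposition}\label{bad}
Let $\Sigma$ be a family which is not good, and let $n\geq\dim G-1$. Then $G$ has an unbounded action on $C\times\PP^n$, which is faithful if $\Sigma$ is.
\end{proposition}

\begin{proof}
We first find a prime $\ell$, a character $\chi$ of $G$, a function $h\in\kk(\Sigma)$ satisfying $h(\gamma W)=\chi(\gamma)^\ell h(W)$ for $\gamma\in G$, and a map $\varphi\colon C\rmap\Sigma$, such that $f=\varphi^*h$ is a non-zero function whose divisor is not divisible by $\ell$.

If $\Sigma$ has no dense orbit, let $h$ be a non-constant invariant and $\chi=1$. Let $\varphi$ map $C$ onto a rational curve through sufficiently many general points of $\Sigma$, and take $\ell$ large.

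Otherwise, pick $W$ in the dense orbit such that its stabilizer contains its own image $S$ in $T$. As $S$ is disconnected, some character $\chi$ of $T$ has a restriction to $S$ of prime order $\ell$. Put $h(\gamma W)=\chi(\gamma)^\ell$. On $T\cdot W\simeq T/S$, the function $h$ is a character which is not divisible by $\ell$. So some one-parameter subgroup of $T/S$ pairs with it to an integer prime to $\ell$. We get $\varphi$ by composing this subgroup with a function on $C$ having a simple zero.

In both cases, the subalgebras $\gamma\varphi(c)$ have the same intersection as the members of $\Sigma$. Let $X\rmap C$ be the $G$-variety with fibres $G/\exp(\varphi(c))\times\PP^m$, where $m\geq0$ is chosen so that they have dimension $n$. It is birational to $C\times\PP^n$ by (F3), and the action is faithful if $\Sigma$ is. The character $\chi$ descends to a function on $X$, and the map $\sigma\colon X\rmap\Sigma$, $x\mapsto\Lie(G_x)$, satisfies
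\begin{equation}\label{eq}
\sigma^*h=f\chi^\ell.
\end{equation}

Suppose that $G$ lies in a maximal connected algebraic subgroup $M$. The group $M$ acts on $C$, and $M_\aff$ acts trivially there. An element $z$ of the connected centre of $M$ preserves $\sigma$. By \eqref{eq}, $z^*f/f$ is an $\ell$-th power in $\kk(X)$, hence in $\kk(C)$. So the connected centre preserves the non-empty finite set of points where the order of $f$ is prime to $\ell$. As $g\geq1$, it acts trivially on $C$. By (F2) and Lemma \ref{enlarge}, $M_\aff$ is reductive.

Choose a Borel subgroup $B\supset G$ of $M_\aff$, and write $X$ birationally as $O\times Y$ as above. Then $\sigma$ factors through $O$, while $f\in\kk(X)^B=\kk(Y)$. Restricting \eqref{eq} to $\{o\}\times Y$ for general $o$, we see that $f$ is an $\ell$-th power in $\kk(Y)\subset\kk(X)$. It is then an $\ell$-th power in $\kk(C)$, a contradiction.
\end{proof}

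We now study the groups satisfying (R). By \emph{filiform} we mean nilpotent, of dimension $4$, and generated by two elements.

\begin{lemma}\label{lines}
Assume \emph{(R)}, and let $\bar\fu$ be a quotient of $\fu$ by an ideal.
\begin{enumerate}
\item The sequence $(\chi_2-\chi_1,\dots,\chi_r-\chi_1)$ is primitive. In particular, the generating weights are affinely independent.
\item There are no weight vectors $e,v\in\bar\fu$ such that, with $D=\ad e$, the vectors $v,Dv,D^2v$ form a basis of an ideal on which $\bar\fu$ acts by multiples of $D$. In particular, $\bar\fu$ is not filiform.
\item We have $\dim\fz\leq3$.
\end{enumerate}
\end{lemma}

\begin{proof}
A family of lines in $\fu$ is faithful or is a single point, so it is good. The same then holds in $\bar\fu$. Indeed, the lines of $\fu$ lying over a family of lines of $\bar\fu$ generate a family, which has a dense orbit. Moreover, if the stabilizer of a line of $\bar\fu$ contains its image $S\subset T$, then this line lifts to an $S$-stable line of $\fu$. The stabilizer of the lift is connected and has image $S$.

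Applying this to $\PP(\fu/[\fu,\fu])$, on which $U$ acts trivially, gives (1).

For (2), let $\alpha$ be the weight of $e$, and consider the lines spanned by $v+aDv+bD^2v$. The function $2b-a^2$ is $U$-invariant, and $T$ scales it by the character $2\alpha$. If $\alpha=0$, there is no dense orbit. Otherwise, the stabilizer of $(a,b)=(0,1)$ has the disconnected image $\ker(2\alpha)$ in $T$. Both are impossible. If $\bar\fu$ were filiform, its two generating weights would be distinct by (1). It would then have a weight basis $e,v,Dv,D^2v$ whose last three vectors span an abelian ideal, which we have just excluded.

For (3), let $m=\dim\fz\geq4$. The planes in $\fz$ form a faithful family of dimension $2m-4$, with orbits of dimension at most $m-1<2m-4$. This contradicts (R).
\end{proof}

The following reduction, and its use in the second case of Proposition \ref{five}, are modelled on Kirillov's induction for nilpotent Lie algebras \cite{Kirillov}.

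\begin{lemma}\label{reduction}
Assume \emph{(R)}. Let $\fa\subset\fu$ be an abelian ideal, and $\fw\subset\fa$ a hyperplane containing no non-zero ideal of $\fu$. Then the normalizer $N$ of $\fw$ in $G$ is connected, and $N/\exp(\fw)$ satisfies \emph{(R)}.
\end{lemma}

\begin{proof}
The family generated by $\fw$ is faithful, so $N$ is connected. Let $\Sigma'$ be a faithful family of $N/\exp(\fw)$. Its members not containing the line $\fa/\fw$ form a dense open subset. Let $\Sigma_0$ be the set of their preimages $W\subset\fu$, so that $W\cap\fa=\fw$. The family $\Sigma$ generated by $\Sigma_0$ is faithful, since the intersection of its members is an ideal contained in $\fw$. Its dense orbit meets $\Sigma_0$ in a dense open subset. An element of $G$ sending a member of $\Sigma_0$ to a member of $\Sigma_0$ lies in $N$. So this open subset is a single $N$-orbit with connected stabilizers, and $\Sigma'$ is good.
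\end{proof}

\begin{proposition}\label{five}
Assume \emph{(R)}. Then either $\dim[\fu,\fu]\leq1$, or $\fu$ has a weight basis $e_1,e_2,e_3,y,z$ whose only non-zero brackets are
\begin{equation}\tag{$*$}
[e_1,e_2]=y,\qquad[e_1,y]=[e_2,e_3]=z.
\end{equation}
In both cases, $\dim\fu\leq5$.
\end{proposition}

\begin{proof}
By Lemma \ref{lines}(1), the sums $\chi_i+\chi_j$ with $i<j$ are distinct. So if $\dim[\fu,\fu]\leq1$, at most one pair of generating weight vectors has a non-zero bracket, and $\dim\fu\leq2+\dim\fz\leq5$. Note that in type $(*)$ the weights are $\alpha,\beta,2\alpha,\alpha+\beta,2\alpha+\beta$, where $\alpha$ and $\beta$ are linearly independent by Lemma \ref{lines}(1). We now assume that $\dim[\fu,\fu]\geq2$, and prove by induction on $\dim\fu$ that $\fu$ is of type $(*)$.

\smallskip
\noindent\emph{Case 1: $m=\dim\fz\geq2$.} The weights of $\fz$ are distinct, as $\PP(\fz)$ has a dense orbit. Choose a hyperplane $\fw\subset\fz$ containing no weight vector. Its normalizer is $T'\ltimes U$, where $T'$ acts on $\fz$ through a single character. By Lemma \ref{reduction}, the pair formed by $T'$ and $\fu'=\fu/\fw$ satisfies (R).

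Suppose that $[\fu,\fu]\subset\fz$. Two different pairs of generating weight vectors have non-zero brackets, and these brackets have the same $T'$-weight. The vectors involved are independent in $\fu/\fz$, which is a quotient of $\fu'/[\fu',\fu']$. This contradicts Lemma \ref{lines}(1) for $\fu'$.

So $\fu$ has class at least $3$. The last term of its lower central series is not contained in $\fw$, so $\fu'$ has the same class. By induction $\fu'$ is of type $(*)$, and its centre is $\fz/\fw$. The $T'$-weights of $\fu$ are thus $\alpha,\beta,2\alpha,\alpha+\beta$ with multiplicity one, and $2\alpha+\beta$ on $\fz$. Hence $e_1,e_2,e_3,y$ lift to $T$-weight vectors whose only non-zero brackets are $[e_1,e_2]=y$ and $[e_1,y],[e_2,e_3]\in\fz$. The last two are proportional. Otherwise, dividing by $e_3$ and by a $T$-stable hyperplane of $\fz$ containing $[e_2,e_3]$ but not $[e_1,y]$ would give a filiform quotient.

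Rescale so that $[e_1,y]=[e_2,e_3]$. The planes
\[
W=\langle e_3+ay+z_1,\ e_1-ae_2+by+z_2\rangle,\qquad a,b\in\kk,\quad z_1,z_2\in\fz,
\]
are abelian, and generate a faithful family of dimension at least $2m+2$. The torus $T$ acts on $\fu$ through a quotient of dimension at most $m+1$. Each member $W$ of the family is normalized by $W+\fz$, which has codimension $2$ in $\fu$ for general $W$. So the orbits have dimension at most $m+3<2m+2$, and Case 1 does not occur.

\smallskip
\noindent\emph{Case 2: $\fz=\langle z\rangle$.} Every non-zero ideal contains $z$. So a subalgebra not containing $z$ generates a faithful family, and has a connected stabilizer.

Choose a weight vector $y\in[\fu,\fu]$ whose image in $\fu/\fz$ is central and non-zero. Its centralizer $\fh$ is an ideal, and $\fu=\fh\oplus\langle e\rangle$ for a weight vector $e$ with $[e,y]=z$. The operator $D=\ad e$ has kernel $\fz$ on the centre of $\fh$, so it acts there with a single Jordan block. By Lemma \ref{lines}(2), this centre is $\langle y,z\rangle$. As $\dim\fu>3$, the ideal $[\fh,\fh]$ is non-zero and contains $z$. By Lemma \ref{reduction} applied to $\langle y\rangle\subset\langle y,z\rangle$, the pair formed by $T$ and $\fu'=\fh/\langle y\rangle$ satisfies (R). By induction, there are two possibilities.

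\smallskip
\noindent\emph{Case 2a: $\dim[\fu',\fu']\leq1$.} Then $[\fh,\fh]\subset\langle y,z\rangle$. Complete $y,z$ to a weight basis of $\fh$ by vectors $v_i$. By Lemma \ref{lines}(1) for $\fu'$, the non-zero brackets $[v_i,v_j]$ with $i<j$ have distinct weights. So there are one or two of them, and each $v_i$ occurs in at least one.

Suppose that there is one, say $[v_1,v_2]=z$. Since $\fu/\fz$ is not filiform, $D$ has image $\langle y\rangle$ on $\fh/\fz$. As $v_1$ and $v_2$ have distinct weights, we may assume that $Dv_1=y$ and $Dv_2\in\fz$, after replacing $y$ by another weight vector of $\langle y,z\rangle$ and rescaling. Then $e,v_1,v_2$ give a basis of $\fu/[\fu,\fu]$. If $Dv_2\neq0$, then $e$ and $v_1$ have the same weight, which is impossible. So $\fu$ is of type $(*)$.

Suppose that there are two. They are then multiples of $y$ and $z$. The two pairs are not disjoint, for otherwise $\fh/\langle y\rangle$ and $\fh/\langle y+z\rangle$ would have centres of dimensions $3$ and $1$, whereas $\exp(D)$ identifies them. So we may write $[v_0,v_1]=y$ and $[v_0,v_2]=z$. The space $\fa=\langle v_1,v_2,y,z\rangle$ is the only abelian hyperplane of $\fh$, so it is an ideal of $\fu$. The quotient $\fu/\fa$ is abelian, so $D$ and $D_0=\ad v_0$ commute on $\fa$, and $D_0Dv_1=z$. Hence $v_1,Dv_1,y,z$ is a basis of $\fa$. Its weights are $\mu,\mu+\alpha,\mu+\beta,\mu+\alpha+\beta$, where $\alpha,\beta$ are the weights of $e,v_0$. As $G$ has a dense orbit on the $4$-dimensional family of planes in $\fa$, the characters $\alpha,\beta$ are linearly independent. In particular $D^2v_1=0$.

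Consider the planes
\[
\langle v_1+c_{11}y+c_{21}z,\ Dv_1+c_{12}y+c_{22}z\rangle.
\]
The element $\exp(tD_0)$ adds a scalar to the matrix $(c_{ij})$, and $\exp(tD)$ conjugates it by a lower triangular unipotent matrix. So $c_{12}$ and the discriminant are $U$-invariant, and $T$ scales them by $\beta-\alpha$ and $2\beta$. The stabilizer of $\langle v_1+z,Dv_1+y\rangle$ therefore has image $\ker(\beta-\alpha)\cap\ker(2\beta)$ in $T$. This group is disconnected, a contradiction.

\smallskip
\noindent\emph{Case 2b: $\fu'$ is of type $(*)$.} Lift its basis to weight vectors $e_1,e_2,e_3,y',z$ of $\fh$, of weights $\alpha,\beta,2\alpha,\alpha+\beta,2\alpha+\beta$. Let $\gamma$ be the weight of $e$. Since $e,e_1,e_2,e_3$ generate $\fu$, the weight $2\alpha+\beta-\gamma$ of $y$ is a non-negative combination of $\alpha,\beta,\gamma$. So $\gamma\in\mathbb Q\alpha+\mathbb Q\beta$, and $r\leq3$ by Lemma \ref{lines}(1). Thus $D$ is non-zero on $\fh/\langle y,y',z\rangle$. It kills $e_3$ there, because it is nilpotent and preserves the centre $\langle e_3,y'\rangle$ of $\fh/\langle y,z\rangle$. This leaves
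\[
\gamma\in\{\alpha,\ 2\alpha-\beta,\ \alpha-\beta,\ \beta-\alpha\}.
\]
In the first two cases, the generating weights $\gamma,\alpha,\beta$ are affinely dependent. In the third case, $\langle e_3,y,z\rangle$ is an ideal, and the quotient is filiform, generated by $e$ and $e_2$. These cases contradict Lemma \ref{lines}.

In the last case, $e_1,e_3,y$ have weights $\alpha,2\alpha,3\alpha$, and $e,e_2,y',z$ have weights $\gamma,\gamma+\alpha,\gamma+2\alpha,\gamma+3\alpha$. So the last four vectors commute. The planes $\langle e+sy',e_2+tz\rangle$ with $s,t\in\kk$ do not contain $z$, and they are stable under $S=\ker(2\alpha)$. Their stabilizers are connected, while $S$ is disconnected and of codimension one in $T$. So each of these planes is fixed by a maximal torus of $G$ containing $S$. Such tori are conjugate to $T$ under the centralizer $\exp(\kk e_3)$ of $S$ in $U$, and $T$ fixes finitely many planes. Our two-dimensional set of planes thus lies in a finite union of curves, which is absurd.
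\end{proof}

\begin{lemma}\label{exceptional}
If all families of $G$ are good, then $G$ is exceptional.
\end{lemma}

\begin{proof}
Taking preimages of subalgebras, we see that the hypothesis passes to the quotients of $\fu$. Lemma \ref{lines} for $\fu/[\fu,\fu]$ gives $r\leq3$ and the primitivity in (E1).

Suppose that $r=3$ and $\dim[\fu,\fu]=1$, the only non-zero bracket being $[e_1,e_2]=z$. The planes $\langle e_2+ae_1+bz,\ e_3+cz\rangle$ form a $G$-stable set. The functions $a$ and $c$ are $U$-invariant, and $T$ scales them by $\chi_1-\chi_2$ and $\chi_1+\chi_2-\chi_3$. These characters are independent, as there is a dense orbit. Their common kernel is the image of the stabilizer of $(a,b,c)=(1,0,1)$, so it is connected. This is (E2).

Finally, $\fu$ is not of type $(*)$, for then $\fu/\langle z\rangle$ would violate (E2), both characters being $\beta-\alpha$. So $\dim[\fu,\fu]\leq1$ by Proposition \ref{five}.
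\end{proof}

\begin{lemma}\label{linearize}
Let $G$ act rationally on $X$. Assume that $G$ is exceptional, or that $G$ is a Borel subgroup of $\PGL_3\times\PGL_2\times\PGL_2$ acting faithfully. Then $X$ is equivariantly birational to some $Y\times\bA^d$, where $G$ acts through a homomorphism to $\Aff_d$.
\end{lemma}

\begin{proof}
Let $K=\kk(X)^G=\kk(Y)$. By (F3), the generic fibre is birational to $G_K/H$. After conjugation by $U(K)$, we have $H=S\ltimes\exp(W)$, where $S\subset T$ and $W\subset\fu_K$ is an $S$-stable subalgebra. It suffices to find an affine action of $G$ on $\bA^d$, and a $K$-point with stabilizer $H$ and open orbit.

The algebra $\fu$ has a weight basis consisting of $e_1,\dots,e_r$ and, if it is not abelian, of $e_0=[e_1,e_2]$, of weight $\chi_0=\chi_1+\chi_2$. All other brackets vanish. For the Borel subgroup, $r=4$ and $\chi_1,\dots,\chi_4$ is a basis of the character group. If $e_0\in W$, then $[U,U]$ acts trivially, so $G$ is exceptional and we replace it by $G/[U,U]$. We may thus assume that $e_0\notin W$.

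We choose a partition $I\sqcup J$ of the indices such that $W$ has a basis
\[
e_i+\sum_{j\in J}c_{ij}e_j\qquad(i\in I),
\]
and we put $P=\{(i,j):c_{ij}\neq0\}$. The characters $\chi_j-\chi_i$ with $(i,j)\in P$ are trivial on $S$. We claim that we can make them form a primitive sequence. If $\fu$ is abelian, then $I$ or $J$ has at most one element, and this follows from (E1).

Otherwise $W$ is abelian, so its image in $\fu_K/\fz_K$ has dimension at most one. After possibly exchanging $e_1$ and $e_2$, we can arrange that $0,1\in J$ and that $c_{i1}=0$ for $i\neq2$. If $(2,0)\in P$, then $\chi_1$ is trivial on $S$, and conjugating $H$ by an element of $\exp(Ke_1)$ makes $c_{20}=0$. For exceptional $G$, our characters are now among $\chi_1-\chi_2,\chi_3-\chi_2$ if $3\notin I$, and among $\chi_1-\chi_2,\chi_0-\chi_3$ if $3\in I$. So the claim follows from (E1) and (E2). For the Borel subgroup, up to exchanging $e_3$ and $e_4$, they lie in one of the primitive sequences
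\begin{gather*}
(\chi_1-\chi_2,\ \chi_3-\chi_2,\ \chi_4-\chi_2),\qquad
(\chi_1-\chi_2,\ \chi_4-\chi_2,\ \chi_4-\chi_3,\ \chi_0-\chi_3),\\
(\chi_1-\chi_2,\ \chi_0-\chi_3,\ \chi_0-\chi_4).
\end{gather*}
This proves the claim.

Complete these characters by $\psi_1,\dots,\psi_s$ to a basis of the character group of $T/S$. Let $\bA^d$ have coordinates $x_j$ for $j\in J$, $y_{ij}$ for $(i,j)\in P$, and $t_1,\dots,t_s$. Let $T$ scale them by $\chi_j$, by $\chi_j-\chi_i$ and by $\psi_1,\dots,\psi_s$ respectively. We send the basis of $\fu$ to affine vector fields by
\[
e_j\mapsto\partial_{x_j}\quad(j\in J),\qquad\qquad
e_i\mapsto-\sum_{j\,:\,(i,j)\in P}y_{ij}\partial_{x_j}\quad(i\in I),
\]
and in the non-abelian case we add $-x_1\partial_{x_0}$ to the image of $e_2$. Recall that the bracket of $\Lie(\Aff_d)$ is opposite to that of vector fields. We get a $T$-equivariant homomorphism $\fu\to\Lie(\Aff_d)$ with nilpotent values, hence an action of $G$.

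Consider the $K$-point given by $x_j=0$, $y_{ij}=c_{ij}$ and $t_1=\dots=t_s=1$. The $y$- and $t$-coordinates are $U$-invariant, and the subgroup of $T$ preserving their values is $S$, which fixes the point. The elements of $\fu_K$ vanishing at the point are those of $W$. So the stabilizer is $H$, and the orbit has dimension $|J|+\dim T/S=d$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{B}]
Case (1) is Theorem \ref{charp}. In case (2), we have $r\geq2$ and all weights are zero, so (R) fails by Lemma \ref{lines}(1). In case (3), it fails by Proposition \ref{five}. In both cases, Proposition \ref{bad} gives a faithful unbounded action. Sharpness follows from Lemma \ref{affine}, together with (F3) for tori and Lemma \ref{linearize} for the other groups.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{C}]
Clearly (1) implies (2). That (2) implies (4) is Theorem \ref{charp} if $p>0$. If $p=0$, it follows from Propositions \ref{nonsolvable} and \ref{bad} and Lemma \ref{exceptional}, and only Proposition \ref{nonsolvable} needs $g\geq2$. Next, (4) implies (3) by (F3) if $p>0$, and by Lemma \ref{linearize} if $p=0$. Finally, (3) implies (1) by Lemma \ref{affine}.
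\end{proof}

\end{document}
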